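\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Triv}{\operatorname{T}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\charact}{\operatorname{char}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf A short proof of the derived equivalence classification
of symmetric algebras of domestic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holm and Skowro\'nski completed the derived equivalence classification of
domestic symmetric algebras by separating the nonstandard normal forms from
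the standard ones. They used stable Auslander--Reiten quivers and generalized
Reynolds ideals. We replace both tools by linear algebra. In characteristic
$2$, derived equivalences of symmetric algebras preserve two properties: the
diagonal of the Cartan matrix is even, and some symmetrizing form vanishes on
all squares. For the standard normal forms the first property implies the
second. The nonstandard ones have the first and not the second.
\end{abstract}

\section{Introduction.}

We fix an algebraically closed field $K$. Algebras are finite dimensional over
$K$, modules are finite dimensional right modules, and $D=\Hom_K(-,K)$. A
\textit{symmetrizing form} on an algebra $A$ is a linear map $\lambda:A\to K$
for which the bilinear form $(x,y)\mapsto\lambda(xy)$ is symmetric and
nondegenerate. Nondegeneracy means that $\Ker\lambda$ contains no nonzero right
ideal. The algebra is \textit{symmetric} if it has such a form. An example is
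the trivial extension $\Triv(B)=B\ltimes D(B)$ of any algebra $B$. We call $A$
and $B$ \textit{derived equivalent} if there is a triangle equivalence between
$D^b(\mod A)$ and $D^b(\mod B)$.

A tame algebra is of \textit{domestic type} if the number of one-parameter
families of indecomposable modules of dimension $d$ is bounded independently
of $d$. The symmetric algebras of this type are divided into the
\textit{standard} ones, which have simply connected Galois coverings, and the
\textit{nonstandard} ones, which exist only in characteristic $2$ (see
\cite{BS1}, \cite{S}). Let $\mathcal S$ be the following list of standard
algebras, whose definitions are recalled in Section~\ref{sec:forms}:

\smallskip
$A(p,q)$ and $T(p,q)$, for $1\le p\le q$,

$\Lambda(m)$, for $m\ge2$,

$\Gamma(n)$, for $n\ge1$,

$T(2,2,r)^*$, for $r\ge2$,

$T(3,3,3)$, $T(2,4,4)$, $T(2,3,6)$.
\smallskip

\noindent
In characteristic $2$ there is one more family, $\Omega(n)$ for $n\ge1$. We
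give a new proof of the main theorem of T.\,Holm and A.\,Skowro\'nski
\cite{HS}.

\begin{theorem}\label{th:main}
Each derived equivalence class of connected representation-infinite symmetric
algebras of domestic type contains exactly one of the following algebras: the
members of $\mathcal S$ and, if $\charact K=2$, the algebras $\Omega(n)$,
$n\ge1$.
\end{theorem}

The normal forms were found by R.\,Bocian, Holm and Skowro\'nski, who treated
the standard algebras in \cite{BHS1} and the nonstandard ones in \cite{BHS2}.
Like \cite{HS}, we start from these two papers. They leave open whether some
$\Omega(n)$ is derived equivalent to a member of $\mathcal S$, and this is the
problem solved in \cite{HS}. The solution there has two stages. First, the
stable Auslander--Reiten quivers of all the families are compared, which
reduces the problem to the pair $\Omega(n)$, $A(1,n)$. Then the centers of
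these two algebras and their first generalized Reynolds ideals \cite{Ku} are
computed, and A.\,Zimmermann's theorem \cite{Z} on the derived invariance of
these ideals is applied.

Later work gives stronger results by more elaborate methods. The separation
was extended to stable equivalences of Morita type in \cite{ZZ} and to all
stable equivalences in \cite{BS2}. Antipov and Zvonareva \cite{AZ} distinguish
Brauer graph algebras from their deformations in characteristic $2$ by the
rank of a maximal torus of the outer automorphism group. Chen, Li, Liu and
Xing \cite{CLLX} do so up to stable equivalence, by studying tubes and their
Ziegler closures.

Our proof needs no stable categories, Auslander--Reiten quivers, centers or
Reynolds ideals. Call a symmetric algebra \textit{even} if the diagonal entries
of its Cartan matrix are even, and \textit{alternating} if it has a
symmetrizing form $\lambda$ with $\lambda(x^2)=0$ for all $x$. In
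Section~\ref{sec:inv} we show directly that, in characteristic $2$, both
properties are derived invariants. In Section~\ref{sec:proof} we check the
following table, which finishes the proof.
\[
\begin{array}{l|l}
\Lambda(m),\ \Gamma(n) & \text{not even}\\
\text{all other members of }\mathcal S & \text{alternating}\\
\Omega(n) & \text{even and not alternating}
\end{array}
\]
Section~\ref{sec:finite} applies the same argument in finite representation
type.

The ingredients have well-known sources. The function $x\mapsto\lambda(x^2)$
underlies B.\,K\"ulshammer's theory \cite{Ku}: an algebra is alternating
precisely when his map $\xi_1$, defined by
$\lambda(zx^2)=\lambda(\xi_1(z)x)^2$, kills a central unit $z$. This theory was
related to odd diagonal Cartan invariants in \cite{HHKM}. The invariance of
evenness is a case of the alternating sum formula for Cartan invariants
\cite{Ha}. The duality in the proof of Proposition~\ref{prop:inv} is the usual
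reason why derived equivalences preserve symmetry \cite{Ric3}. The square that
we test in $\Omega(n)$ is also the decisive element in \cite{HS}. What we add
is the direct treatment of the alternating property, and the observation that
the two properties separate $\Omega(n)$ from the whole of $\mathcal S$ at once.

\section{Normal forms of domestic symmetric algebras.}\label{sec:forms}

Paths are composed from left to right. Let $\Delta(p,q,r)$ be the quiver formed
by three oriented cycles
\[
a=\alpha_1\cdots\alpha_p,\qquad b=\beta_1\cdots\beta_q,\qquad
c=\gamma_1\cdots\gamma_r,
\]
which start at a vertex $0$ and are otherwise disjoint. Let $\Delta(p,q)$ be
the subquiver formed by $a$ and $b$. If $p=1$ we write $\alpha$ for
$\alpha_1$. The trivial path at a vertex $i$ is $e_i$. For a closed path $w$ of
length $\ell$, we write $R(w)=0$ for the relations saying that all subpaths of
$w^2$ of length $\ell+1$ vanish. A few of these are redundant below, and are
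omitted in \cite{HS}.

\smallskip
\textsc{The algebras $A(p,q)$.} The quiver is $\Delta(p,q)$, and
\[
ab=ba,\qquad \alpha_p\alpha_1=0,\qquad \beta_q\beta_1=0,\qquad R(ab)=0.
\]

\textsc{The algebras $\Lambda(m)$.} The quiver is $\Delta(1,m)$, and
\[
\alpha^2=b^2,\qquad \alpha\beta_1=0,\qquad \beta_m\alpha=0,\qquad R(b^2)=0.
\]

\textsc{The algebras $\Gamma(n)$.} The quiver is $\Delta(2,2,n)$. Every path of
length two whose arrows lie on different cycles is zero, and
\[
a=b=c^2,\qquad R(c^2)=0.
\]

\textsc{The trivial extensions.} The algebras $T(p,q)$, $T(p,q,r)$ and
$T(2,2,r)^*$ are trivial extensions of path algebras. For $T(p,q)$ the quiver
consists of two paths, of lengths $p$ and $q$, with common source and common
target. For $T(p,q,r)$ it is $\Delta(p,q,r)$ with $\alpha_1,\beta_1,\gamma_1$
removed. For $T(2,2,r)^*$ one adds to the quiver used for $T(2,2,r)$ a new
vertex, with one arrow from it to the target of $\gamma_2$.

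\smallskip
\textsc{The algebras $\Omega(n)$.} Here $\charact K=2$, the quiver is
$\Delta(1,n)$, and
\[
\alpha^2=\alpha b=b\alpha,\qquad \beta_n\beta_1=0,\qquad R(\alpha b)=0.
\]

We take the following from \cite[Theorems 1 and 2]{BHS1} and
\cite[Theorem 1]{BHS2}, together with the fact that nonstandard domestic
symmetric algebras occur only in characteristic $2$ (\cite{BS1}, \cite{S}).
The trivial extensions in \cite{BHS1} are those of canonical algebras; they are
derived equivalent to the ones above by \cite[Theorem 3.1]{Ric2}.

\begin{theorem}\label{th:known}
\textup{(1)} The members of $\mathcal S$, and the algebras $\Omega(n)$ if
$\charact K=2$, are connected, representation-infinite, symmetric and of
domestic type. Every algebra with these four properties is derived equivalent
to at least one of them.

\textup{(2)} No two members of $\mathcal S$ are derived equivalent.
\end{theorem}

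\begin{remark}
The paper \cite{BHS1} deals more generally with weakly symmetric algebras.
Asashiba, Itaba and Saor\'{\i}n \cite{AIS} have shown that in this generality
its list misses a family of socle deformations of trivial extensions of type
$\widetilde{\mathbb A}$, depending on a scalar. As in \cite{HS}, only the
symmetric case is used here, and symmetry excludes a scalar in the relations
of $T(p,q)$. Indeed, its two commutativity relations have the form
$u\gamma=v\sigma$ and $\gamma u=\sigma v$, with all terms nonzero socle
elements. If the second is changed to $\gamma u=t\,\sigma v$, a symmetrizing
form must satisfy $t\lambda(u\gamma)=\lambda(u\gamma)\ne0$, so $t=1$.
\end{remark}

All that we need about the relations is the following.

\begin{proposition}\label{prop:paths}
\textup{(1)} The socle of $A(p,q)$ is spanned by the rotations of $ab$.

\textup{(2)} We have $\dim e_i\Lambda(m)e_i=3$ for $i\ne0$, and
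$\dim e_0\Gamma(n)e_0=3$.

\textup{(3)} We have $\dim e_0\Omega(n)e_0=4$, and $\dim e_i\Omega(n)e_i=2$ for
$i\neq0$. Moreover, $K\alpha^2$ is a nonzero right ideal of $\Omega(n)$.
\end{proposition}

\begin{proof}
In each of the four families, call a path \textit{special} if it is a rotation
of a term of a nonmonomial relation. No special path contains a monomial
relation, or properly contains another special path. So the linear form on the
path algebra that is $1$ on special paths and $0$ on other paths kills the
ideal of relations. Hence special paths are nonzero in the algebra.

(1) The rotation of $ab$ at a vertex $i$ is annihilated by all arrows. It
therefore spans the one-dimensional socle of $e_iA(p,q)$.

(2) Every nonzero closed path at the given vertex is equal to a power of $w$,
where $w$ is the rotation of $b$ at $i$ for $\Lambda(m)$, and $w=c$ for
$\Gamma(n)$. In both cases $w^2\ne0$ and $w^3=0$.

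(3) The algebra $e_0\Omega(n)e_0$ is generated by the commuting elements
$\alpha$ and $b$, with $b^2=0$ and $\alpha^2=\alpha b\ne0$. So it is spanned by
$e_0,\alpha,b,\alpha b$. Multiplying a linear relation between these elements
by $\alpha b$, $b$, $\alpha$ in turn shows that it is trivial. Since
$\beta_n\beta_1=0$, the only nonzero closed paths at $i\ne0$ are $e_i$ and the
rotation of $\alpha b$. Finally, $\alpha^2\alpha=\alpha b^2=0$ and
$\alpha^2\beta_1=\alpha b\beta_1=0$.
\end{proof}

\section{Even and alternating algebras.}\label{sec:inv}

In this section $\charact K=2$. We use one fact about derived categories: a
triangle equivalence $D^b(\mod B)\to D^b(\mod A)$ restricts to an equivalence
$K^b(\proj B)\to K^b(\proj A)$ between the homotopy categories of bounded
complexes of projective modules \cite{Ric1}.

\begin{proposition}\label{prop:inv}
Let $A$ and $B$ be derived equivalent symmetric algebras.

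\textup{(1)} If $A$ is even, then $B$ is even.

\textup{(2)} If $A$ is alternating, then $B$ is alternating.
\end{proposition}

\begin{proof}
Let $Q$ be a projective $B$-module and let $X\in K^b(\proj A)$ be its image
under the equivalence. Put $P=\bigoplus_iX^i$ and $E=\End_A(P)$, and let
$d\in E$ be the differential of $X$. Define $\partial:E\to E$ by
$\partial f=df+fd$. There are no signs in characteristic $2$, so
$(E,\partial)$ is the endomorphism complex of $X$. Hence, as algebras,
\begin{equation}\label{eq:H}
\Ker\partial/\Img\partial
=\bigoplus_i\Hom_{K^b(\proj A)}(X,X[i])\cong\End_B(Q).
\end{equation}

(1) Decompose $P=\bigoplus_jP_j$ into indecomposable modules. Then
$\dim E=\sum_{j,k}\dim\Hom_A(P_j,P_k)$. The terms with $j=k$ are even, and the
others are equal in pairs because the Cartan matrix of $A$ is symmetric. So
$\dim E$ is even, and by \eqref{eq:H} so is
$\dim\End_B(Q)=\dim E-2\dim\Img\partial$.

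(2) Let $\lambda$ be a symmetrizing form on $A$ that vanishes on squares. On a
matrix algebra $M_N(A)$ put $\mu(x)=\sum_j\lambda(x_{jj})$. Then
$\mu(xy)=\sum_{j,k}\lambda(x_{jk}y_{kj})$, so $\mu$ is a symmetrizing form, and
\[
\mu(x^2)=\sum_j\lambda(x_{jj}^2)+2\sum_{j<k}\lambda(x_{jk}x_{kj})=0 .
\]
Since $P$ is a summand of a free module, $E=\varepsilon M_N(A)\varepsilon$ for
some $N$ and some idempotent $\varepsilon$. The form remains nondegenerate on
$E$, because $\mu(xy)=\mu(x\,\varepsilon y\varepsilon)$ for $x\in E$ and
$y\in M_N(A)$. For $f,g\in E$ we have
\[
\mu\bigl((\partial f)g\bigr)=\mu(dfg)+\mu(fdg)=\mu(fgd)+\mu(fdg)
=\mu\bigl(f(\partial g)\bigr).
\]
Thus $\partial$ is selfadjoint, and so $(\Ker\partial)^\perp=\Img\partial$. As
$1\in\Ker\partial$, the form $\mu$ vanishes on $\Img\partial$. It therefore
induces a symmetrizing form on $\Ker\partial/\Img\partial$, which still
vanishes on squares. Now take $Q=B$ in \eqref{eq:H}.
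\end{proof}

We have taken the equivalence to be $K$-linear, as is customary. For connected
algebras this makes no difference. In such an algebra, $K$ is the set of
$2^s$-th powers of central elements for large $s$. So a ring isomorphism
\eqref{eq:H} is semilinear whenever $Q$ is indecomposable or $Q=B$, and
semilinear isomorphisms preserve dimensions and the alternating property.

\begin{proposition}\label{prop:graded}
Let $A=A_0\oplus A_1$ be a $\mathbb Z/2$-graded symmetric algebra with
$\soc(A)\subseteq A_1$. Then $A$ is alternating. In particular, every trivial
extension is alternating.
\end{proposition}

\begin{proof}
Choose a symmetrizing form $\lambda$ and put $\lambda'(x_0+x_1)=\lambda(x_1)$.
Then
\[
\lambda'(xy)=\lambda(x_0y_1)+\lambda(y_0x_1).
\]
This is symmetric in $x$ and $y$, and is zero for $x=y$. Every nonzero right
ideal contains a minimal one, which lies in $\soc(A)$, and there
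$\lambda'=\lambda$. Hence $\lambda'$ is a symmetrizing form.

For $A=\Triv(B)$ take $A_0=B$ and $A_1=D(B)$. The socle annihilates the
nilpotent ideal $D(B)$, which is a faithful $B$-module. So the socle lies in
$A_1$.
\end{proof}

\section{Proof of the main result.}\label{sec:proof}

\begin{proposition}\label{prop:separate}
Let $\charact K=2$ and $n\ge1$. Then $\Omega(n)$ is not derived equivalent to
any member of $\mathcal S$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:paths}(3), the algebra $\Omega(n)$ is even. It is not
alternating: $K\alpha^2$ is a nonzero right ideal, so $\lambda(\alpha^2)\neq0$
for every symmetrizing form $\lambda$. By Proposition~\ref{prop:inv}, it
suffices to show that each member of $\mathcal S$ is alternating or is not
even.

The algebras $\Lambda(m)$ and $\Gamma(n)$ are not even, by
Proposition~\ref{prop:paths}(2). In $A(p,q)$, give $\alpha_1$ degree $1$ and
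all other arrows degree $0$. The relations are homogeneous, and the socle has
degree $1$ by Proposition~\ref{prop:paths}(1). The remaining members of
$\mathcal S$ are trivial extensions. So these and $A(p,q)$ are alternating, by
Proposition~\ref{prop:graded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:known}, every class contains one of the listed algebras and
at most one member of $\mathcal S$. It contains at most one $\Omega(n)$,
because $n$ is the number of simple modules, which is the rank of the
Grothendieck group of the derived category. By
Proposition~\ref{prop:separate}, it cannot contain both an $\Omega(n)$ and a
member of $\mathcal S$.
\end{proof}

\section{Representation-finite symmetric algebras.}\label{sec:finite}

This section is not needed for Theorem~\ref{th:main}. Let $\charact K=2$. By
H.\,Asashiba's classification \cite{A}, as presented in \cite{HS}, the derived
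normal forms of the connected standard representation-finite symmetric
algebras are:

\smallskip
the field $K$, and trivial extensions of path algebras of Dynkin quivers;

the Nakayama algebras $N_n^{mn}$, $m,n\ge1$, given by an oriented cycle $a$ of
length $n$ with $R(a^m)=0$;

the algebras $D(m)'$, $m\ge2$, given by $\Delta(1,m)$ with $\alpha^2=b$,
$\beta_m\beta_1=0$ and $R(\alpha b)=0$.
\smallskip

\noindent
The nonstandard normal forms $D(m)$, $m\geq2$, are defined like $D(m)'$, with
$\beta_m\beta_1=0$ replaced by $\beta_m\beta_1=\beta_m\alpha\beta_1$. In both
$D(m)$ and $D(m)'$, the rotations of $\alpha b$ are nonzero and span the socle.

The next result is due to Asashiba. The essential case, that of $D(m)$ and
$D(m)'$, was proved again with Reynolds ideals in \cite{HS} and with Hochschild
cohomology in \cite{AlK}.

\begin{proposition}
No algebra $D(m)$ is derived equivalent to a standard normal form.
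\end{proposition}

\begin{proof}
The algebra $e_0D(m)e_0$ has basis $e_0,\alpha,\alpha^2,\alpha^3$. For
$i\neq0$, a basis of $e_iD(m)e_i$ consists of $e_i$ and the rotation of
$\alpha b$. So $D(m)$ is even. It is not alternating, since every symmetrizing
form satisfies
\[
\lambda(\alpha^2)=\lambda(b)=\lambda(\beta_2\cdots\beta_m\beta_1)
=\lambda(\beta_2\cdots\beta_m\alpha\beta_1)\ne0 .
\]
The field $K$ is not even. Neither is $N_n^{mn}$ for even $m$, since its
diagonal Cartan invariants are $m+1$. Proposition~\ref{prop:graded} applies to
all other standard normal forms. For $N_n^{mn}$ with $m$ odd, give one arrow
degree $1$. For $D(m)'$, give $\alpha$ degree $1$. In both cases the other
arrows have degree $0$. The claim now follows from
Proposition~\ref{prop:inv}.
\end{proof}

\end{document}
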